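\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{mathptmx}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mtheorem}{Main Theorem}

\newcommand{\pd}{\partial}
\newcommand{\X}{\times}

\begin{document}
\title[Higher genus bridge surfaces for torus knots]{Higher genus bridge surfaces for torus knots: a simpler proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove Zupan's uniqueness theorem for positive genus bridge surfaces of torus knots without classifying the Heegaard splittings of their exteriors.
\end{abstract}

\maketitle

\section{Introduction}

A bridge surface for a knot in $S^3$ is a Heegaard surface that cuts the knot into trivial arcs. Such a surface can be enlarged by stabilization, perturbation, or meridional stabilization. To classify the bridge surfaces of a knot is therefore to list the \emph{irreducible} ones, which arise in none of these ways.

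The list is known for only a few families. Otal treated bridge spheres of the unknot and of 2-bridge knots \cite{otal1,otal2}. Surfaces of every genus were handled by Hayashi and Shimokawa for the unknot \cite{hs1}, and by Scharlemann and Tomova for 2-bridge knots \cite{st}. For torus knots, Morimoto showed that the $(1,1)$-surface is unique \cite{morimoto}, Ozawa classified the bridge spheres \cite{ozawa}, and Zupan completed the list \cite{zupan}. We give a simpler proof of Zupan's result.

\begin{mtheorem}
Suppose the nontrivial torus knot $K$ is not 2-bridge. Up to equivalence, exactly one bridge surface for $K$ is irreducible and of positive genus. It is the $(1,1)$-surface obtained by perturbing a Heegaard torus that contains $K$.
\end{mtheorem}

We keep Zupan's division into strongly irreducible, weakly reducible, and essentially cancelable surfaces. Like him, we quote Tomova's theorem on weak reduction \cite{tomova} and the list of incompressible surfaces in a torus knot exterior. The simplification is in the treatment of the three classes. In \cite{zupan}, the first class requires a decomposition lemma from \cite{spectra} and the theorem of \cite{hs1}. The second requires the classification of Heegaard splittings of torus knot exteriors \cite{brz,moriah1,ms}, followed by a study of the upper, lower, and middle tunnels. The third uses Morimoto's theorem. We quote none of these results, although the work of Hayashi and Shimokawa remains an ingredient of Tomova's theorem. We use instead three classical facts: the Casson--Gordon theorem, the uniqueness of Heegaard splittings of a solid torus, and the presence of a Hopf band in the fiber of a torus knot.

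Section \ref{strong} contains the main tool, an elementary lemma that positions a strongly irreducible surface with respect to the Heegaard torus containing $K$. It rules out strongly irreducible bridge surfaces of positive genus. Section \ref{weak} applies the same lemma to Heegaard surfaces of the exterior and deduces that weakly reducible bridge surfaces are reducible. Section \ref{cancel} finds the $(1,1)$-surface in the remaining class, and Section \ref{conc} assembles the proof.

\section{Preliminaries}\label{pre}

Open and closed regular neighborhoods are written $\eta(\cdot)$ and $N(\cdot)$, and the exterior of a knot $J\subset S^3$ is $E(J)=S^3\setminus\eta(J)$. The two handlebodies bounded by a Heegaard surface, its \emph{sides}, are called $V$ and $W$. Properly embedded disks on opposite sides are \emph{dual} if their boundaries meet transversely in one point.

A genus $g$ Heegaard surface $\Sigma$ for $S^3$ is a \emph{$(g,b)$-surface}, or \emph{bridge surface}, for $J$ if each side meets $J$ in $b\geq 1$ trivial arcs. Two bridge surfaces for $J$ are \emph{equivalent} if their intersections with $E(J)$ are isotopic in $E(J)$. A \emph{bridge disk} is a disk in one side, bounded by an arc of $J$ and an arc in $\Sigma$, whose interior misses $J\cup\Sigma$. A curve in $\Sigma\setminus J$ is \emph{essential} if it bounds no disk in $\Sigma$ meeting $J$ at most once. A properly embedded disk in one side with essential boundary is a \emph{compressing disk} if it misses $J$, and a \emph{cut disk} if it meets $J$ once.

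The surface $\Sigma$ is \emph{stabilized} if it has dual compressing disks, and \emph{meridionally stabilized} if it has a compressing disk dual to a cut disk. In these cases $J$ has a $(g-1,b)$-surface or a $(g-1,b+1)$-surface, respectively \cite[Section 3]{st}. It is \emph{perturbed} if two bridge disks on opposite sides meet in a single point, lying on $J$. We call $\Sigma$ \emph{reducible} if it has one of these three properties, and \emph{irreducible} otherwise.

A knot $J\subset\operatorname{int}V$ is a \emph{core} of $V$ if $V\setminus\eta(J)$ is a compression body. Some disk in $V$ then meets $J$ once, and $\pd V$ is a Heegaard surface for $E(J)$. We call it a \emph{$(g,0)$-surface} but do not count it as a bridge surface. If $J$ is knotted, then $g\geq 2$.

Let $S$ be a $(g,b)$-surface with $b\geq0$. A \emph{disk for $S$} means a compressing disk or a bridge disk. We say $S$ is \emph{weakly reducible} if it has disjoint compressing disks on opposite sides. It is \emph{strongly irreducible} if it has compressing disks on both sides, and any two disks for $S$ on opposite sides meet at some point not on $J$.

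Now let $k$ be a simple closed curve in a Heegaard surface $S$. Divide $k$ into two arcs, and move $S$ slightly so that one arc lies in $V$ and the other in $W$. This gives a $(g,1)$-surface $S(k)$ for the knot $k$. Up to equivalence, it depends only on the isotopy class of $S\setminus\eta(k)$ in $E(k)$, and not on the choice of arcs. A bridge surface of the form $S(k)$ is
\begin{itemize}
\item \emph{removable} if a push-off of $k$ into one side of $S$ is a core of that side (see \cite[Lemma 3.3]{st}), and
\item \emph{essentially cancelable} if $S\setminus\eta(k)$ is incompressible in $E(k)$.
\end{itemize}

\begin{lemma}\label{unlinked}
Let $D\subset V$ and $D'\subset W$ be dual disks. If $k$ is the union of an arc missing $D$ and an arc missing $D'$, then $S(k)$ is stabilized.
\end{lemma}

\begin{proof}
Form $S(k)$ by putting the first arc in $V$ and the second in $W$. Both disks then miss the knot.
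\end{proof}

The following trichotomy underlies \cite{zupan}. We include a proof.

\begin{lemma}\label{three}
A bridge surface $\Sigma$ of positive genus for a knot $J$ is weakly reducible, strongly irreducible, or essentially cancelable.
\end{lemma}

\begin{proof}
Since the genus is positive, the frontier of a neighborhood of a bridge disk is a compressing disk. So any two disjoint disks for $\Sigma$ on opposite sides make $\Sigma$ weakly reducible. If $\Sigma$ is neither weakly reducible nor strongly irreducible, there are therefore bridge disks $\Delta\subset V$ and $\Delta'\subset W$ whose intersection is one or two points of $J$.

Suppose it is one point $y$. Choose a nonseparating disk $G\subset W$ missing $J\cup\Delta'$. If $G$ meets the arc $\Delta\cap\Sigma$, take the intersection point nearest $y$, and band $G$ along this arc to the frontier of a thin neighborhood of $\Delta'$. The new disk is still nonseparating, still misses $J\cup\Delta'$, and meets $\Delta$ in fewer points. Eventually it misses $\Delta$, a contradiction.

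So the intersection is two points, and pushing $\Sigma$ across both disks gives a surface $S\supset J$ with $\Sigma=S(J)$. A compressing disk for $S\setminus\eta(J)$ would be a compressing disk for $S(J)$, disjoint from the thin bridge disk on the other side. Hence there is none.
\end{proof}

From now on, $K$ is a nontrivial torus knot lying in a Heegaard torus $T$. The solid tori bounded by $T$ are $U_1$ and $U_2$, and $K$ winds at least twice around each. Put $A=T\setminus\eta(K)$. Recall that $K$ is fibered.

\begin{theorem}[\cite{tsau}]\label{list}
Let $F\subset E(K)$ be a two-sided incompressible surface with no sphere, disk, or boundary-parallel component. Then $F$ is isotopic to a union of parallel copies of $A$ or to a union of fiber surfaces. In particular, $E(K)$ contains no closed or meridional essential surface.
\end{theorem}

We also use two standard facts. A connected two-sided incompressible surface in a solid torus whose boundary is nonempty and essential is a meridian disk or a boundary-parallel annulus. A properly embedded incompressible annulus in a handlebody has a $\pd$-compressing disk, which meets it in a spanning arc.

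\section{Strongly irreducible surfaces}\label{strong}

Our first lemma holds for any knot $J$ lying in a closed connected surface $Q\subset S^3$. If a $(g,b)$-surface $S$ for $J$ is transverse to $Q$, let $P_1$ and $P_2$ be its intersections with the two closed sides of $Q$. We say $P_i$ \emph{carries} a disk $D$ for $S$ if $D\cap S\subset P_i$.

The lemma adapts to bridge disks a known argument for Heegaard surfaces \cite{bss,kq,ior}, and it replaces \cite[Lemma 5.2]{spectra}. The device of shrinking a disk, in place of a sweep-out, appears in an argument of Johnson recorded in \cite[Section 4]{tt}.

\begin{lemma}\label{key}
Let $S$ be a strongly irreducible $(g,b)$-surface for $J\subset Q$, with $b\geq0$. After an isotopy supported away from $J$, and possibly an exchange of indices, $S$ is transverse to $Q$ and
\begin{enumerate}
\item $P_1$ carries no disk for $S$;
\item no circle or arc of $S\cap(Q\setminus J)$ cuts a disk off $Q\setminus J$.
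\end{enumerate}
\end{lemma}

\begin{proof}
A disk carried by $P_1$ and a disk carried by $P_2$ must lie on the same side of $S$, since otherwise we could push them apart everywhere except on $J$. So whenever both $P_1$ and $P_2$ carry disks, all the carried disks lie on one side of $S$.

An ambient isotopy supported away from $J$ can shrink any compressing disk and move it off $Q$. Hence there is such an isotopy of $S$ which starts with a disk in $V$ being carried and ends with a disk in $W$ being carried. Make it generic, so that $S$ is transverse to $Q$ except at finitely many times, each with a single center or saddle tangency.

Suppose both $P_1$ and $P_2$ carry disks at every transverse time. Each such time then determines a side of $S$. Between tangencies the $P_i$ change only by isotopy, so the side is constant. At a tangency, a disk or a band passes from one $P_i$ to the other. The one that grows still carries whatever it carried before, so again the side does not change. But the side is $V$ at the start and $W$ at the end. This contradiction gives a position satisfying (1).

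Among such positions, choose one minimizing $|S\cap Q|$. Suppose a circle of $S\cap Q$ bounds a disk in $Q\setminus J$, and let $G$ be an innermost such disk. As $\pd G\subset P_1$, it is not a compressing disk. No sphere meets $J$ once, so $\pd G$ bounds a disk $G'\subset S\setminus J$. Since $V\setminus J$ and $W\setminus J$ are irreducible, $G\cup G'$ bounds a ball in one of them. Push $G'$ across this ball and just past $G$. This lowers $|S\cap Q|$ and changes the partition $S=P_1\cup P_2$ only near $G'$. A curve or arc in the new $P_1$ can be pushed off $G'$ into the old $P_1$, so (1) still holds, contrary to minimality.

Finally, if an arc cuts a disk off $Q\setminus J$, an outermost such disk is a bridge disk carried by $P_1$. This proves (2).
\end{proof}

We first apply the lemma to the unknot. The result also follows from \cite{hs1}.

\begin{lemma}\label{unknot}
Every bridge surface $\Sigma$ of positive genus for the unknot $c$ is weakly reducible.
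\end{lemma}

\begin{proof}
Take $Q$ to be a sphere containing $c$. Every arc in $Q\setminus c$ cuts off a disk, so by Lemma \ref{key}, $\Sigma$ is not strongly irreducible. By Lemma \ref{three}, we may assume $\Sigma=S(c)$ with $S\setminus\eta(c)$ incompressible in the solid torus $E(c)$. As $S$ has positive genus, $S\setminus\eta(c)$ is an annulus and $S$ is a torus. The unknotted essential curve $c\subset S$ meets a meridian disk of one side once, so $\Sigma$ is stabilized by Lemma \ref{unlinked}. If $D$ and $D'$ are dual compressing disks, the boundary of a neighborhood of $\pd D\cup\pd D'$ in $\Sigma$ bounds compressing disks on both sides. Thus $\Sigma$ is weakly reducible.
\end{proof}

Next we take $J=K$ and $Q=T$, with $P_1=S\cap U_1$.

\begin{lemma}\label{pieces}
Let $S$ be a strongly irreducible $(g,b)$-surface for $K$, positioned as in Lemma \ref{key}. Then $P_1$ is nonempty.
\begin{enumerate}
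\item If $b\geq1$, then $P_1$ consists of meridian disks of $U_1$, and $K$ crosses each annulus of $T\setminus S$ in spanning arcs.
\item If $b=0$, then $P_1$ consists of boundary-parallel annuli, and the curves of $S\cap T$ are parallel to $K$ in $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{key}(2), $S$ meets the annulus $T\setminus K$ in spanning arcs if $b\geq1$, and in core circles if $b=0$. Either way, the curves of $S\cap T$ are essential in $T$ and meet $K$ minimally. If $P_1$ were empty, then $b=0$ and $U_1\subset V$. This would make $K$ a proper multiple in $H_1(V)$, which is impossible because a disk in $V$ meets $K$ once.

Since $P_1$ carries no disk, it is not all of $S$, and the boundary of any compressing disk for $P_1$ in $U_1$ bounds a disk $G\subset S\setminus K$. A curve of $S\cap T$ in $G$ would be parallel to $K$, which is knotted. So $G\subset P_1$. Hence $P_1$ is incompressible and consists of meridian disks or boundary-parallel annuli.

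If $b=0$, the boundary curves are not meridians, so we have annuli. If $b\geq1$ and there are annuli, an outermost one is parallel to an annulus of $T\setminus S$. An arc of $K$ spans the latter, and the parallelism gives it a bridge disk carried by $P_1$, a contradiction.
\end{proof}

As in \cite[Section 3]{zupan}, meridian disks let us pass from $K$ to the unknot.

\begin{corollary}\label{nostrong}
No bridge surface of positive genus for $K$ is strongly irreducible.
\end{corollary}

\begin{proof}
Suppose $\Sigma$ is one, positioned as in Lemma \ref{pieces}(1). Let $c$ be a core of $U_1$ meeting each disk of $P_1$ once. These disks cut $U_1$ into balls, and in each ball the arc of $c$ is parallel to an arc of $K$. So the arcs of $c\cap V$ are isotopic in $V$ to some of the arcs of $K\cap V$, and likewise in $W$. Thus $\Sigma$ is a bridge surface for the unknot $c$.

By Lemma \ref{unknot}, it has disjoint compressing disks on opposite sides in the complement of $c$. Push them off the neighborhood $U_1$ of $c$, so that they miss $K$. Their boundaries are essential in $\Sigma\setminus K$, because each disk of $P_1$ meets $K$ at least twice. So $\Sigma$ is weakly reducible as a bridge surface for $K$, a contradiction.
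\end{proof}

\section{Weakly reducible surfaces}\label{weak}

We need two general results. The first is the Casson--Gordon theorem \cite{cg}, in its forms for bridge surfaces and for knot exteriors. A Heegaard surface for $E(J)$ is \emph{boundary stabilized} if it is obtained from another one by tubing to a boundary-parallel torus along a vertical arc.

\begin{theorem}\label{cg}
Suppose $E(J)$ contains no closed or meridional essential surface, and let $S$ be a weakly reducible $(g,b)$-surface for $J$.
\begin{enumerate}
\item \textup{(Tomova \cite{tomova}, building on \cite{hs2}.)} If $b\geq1$, then $S$ is reducible or removable.
\item \textup{(Moriah \cite{moriah2}; see also \cite{tt}.)} If $b=0$, then $S$ is stabilized or boundary stabilized.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{wald}; see \cite{scth}]\label{solid}
A Heegaard surface of genus at least two for a solid torus is stabilized.
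\end{theorem}

Our task is to show that a removable surface $S(k)$ for a torus knot is stabilized. The idea is to move $k$ from curve to curve of $S\cap T$, without changing $S(k)$, until it lies on an unknotted solid torus to which Theorem \ref{solid} applies.

Write $\Sigma\cong\Sigma'$ if an ambient isotopy carries the bridge surface $\Sigma$ and its knot to $\Sigma'$ and its knot. Parts (1) and (2) of the next lemma, with their proofs, are essentially in \cite[Section 4]{zupan}; see also \cite[Lemma 3.4]{st}. Part (3) is what allows $k$ to move.

\begin{lemma}\label{finger}
Let $k$ be a knotted curve in a Heegaard surface $S$, and let $\Lambda\subset V$ be an annulus with $\Lambda\cap S=k$ and $\pd\Lambda=k\cup J$.
\begin{enumerate}
\item If there are dual disks $D\subset V$ and $D'\subset W$ such that $D$ meets $J$ transversely at most once, then $S(k)$ is stabilized.
\item If $J$ is a core of $V$, and a second such annulus $\Lambda'$ joins $J$ to a curve $k'\subset S$, then $S(k)\cong S(k')$.
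\item If $k$ and $k'$ cobound a properly embedded annulus in $V$ or $W$, then $S(k)\cong S(k')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an arc $\delta\subset V$ from $J$ to $S$, let $S_\delta=\pd(W\cup N(\delta))$. Up to isotopy of the pair $(S_\delta,J)$, this depends only on the isotopy class of $\delta$ among such arcs. If $\delta$ spans $\Lambda$, then shrinking $\Lambda$ onto $k$ shows that $S_\delta\cong S(k)$.

(1) Make $D$ transverse to $\Lambda$. No circle of $D\cap\Lambda$ is essential in $\Lambda$, since $k$ is knotted. If $D$ misses $J$, then no arc of $D\cap\Lambda$ spans $\Lambda$, and we can choose a spanning arc $\delta$ that misses $D$. If $D$ meets $J$ once, let $\delta$ be the unique spanning arc in $D\cap\Lambda$. By general position, $\delta$ misses $D'$. In both cases $D\setminus\eta(\delta)$ and $D'$ are dual compressing disks for $S_\delta$.

(2) Take a disk $D\subset V$ meeting $J$ once. As above, it contains a spanning arc $\delta$ of $\Lambda$ and a spanning arc $\delta'$ of $\Lambda'$. Both join the point $D\cap J$ to $\pd D$, so they are isotopic in $D$. Hence $S(k)\cong S_\delta\cong S_{\delta'}\cong S(k')$.

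(3) Call the annulus $B$. By symmetry we may assume $B\subset V$. It is incompressible because $k$ is knotted, so it has a $\pd$-compressing disk $G$. Now take $J$ to be a core circle of $B$ crossing the arc $G\cap B$ once. Then $J$ cuts $B$ into two annuli, and cuts $G\cap B$ into spanning arcs $\delta$ and $\delta'$ of these. The two arcs are isotopic across $G$, so again $S(k)\cong S_\delta\cong S_{\delta'}\cong S(k')$.
\end{proof}

\begin{lemma}\label{summand}
Let $k$ be a knotted curve in a Heegaard surface $S$ of genus at least two. Suppose an unknotted solid torus $X$ lies in one side of $S$ and meets $S$ in an annular neighborhood of $k$. Then $S(k)$ is stabilized.
\end{lemma}

\begin{proof}
Say $X\subset V$. The frontier $B$ of $X$ in $V$ is an incompressible annulus, so it has a $\pd$-compressing disk $G$. If $G$ lay in $X$, then $k$ would be a longitude of $X$, hence unknotted. So $G$ lies outside $X$, and $X\cup N(G)$ is an unknotted solid torus whose frontier in $V$ is a disk.

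Shrink $X\cup N(G)$ slightly to a solid torus $X'\subset\operatorname{int}V$ containing a push-off $J$ of $k$. Then $V\setminus\operatorname{int}X'$ is a compression body, so $S$ is a Heegaard surface for the solid torus $S^3\setminus\operatorname{int}X'$. Theorem \ref{solid} gives dual disks missing $J$, and Lemma \ref{finger}(1) applies.
\end{proof}

\begin{lemma}\label{removable}
Every removable bridge surface $\Sigma$ for $K$ is stabilized.
\end{lemma}

\begin{proof}
We have $\Sigma\cong S(k)$, where $K$ is a core of the side $V$ of $S$ and is joined to $k$ by an annulus in $V$. Thus $S$ is a $(g,0)$-surface for $K$ with $g\geq2$.

Suppose $S$ is weakly reducible. By Theorems \ref{list} and \ref{cg}(2), it is stabilized or boundary stabilized. In the first case, it has dual disks missing $K$. In the second, let $T_0$ be the boundary-parallel torus. Take a vertical annulus that contains the tubing arc and meets $T_0$ in a longitude. Cut along the tube, it becomes a disk in $W$. This disk is dual to a meridian disk of the neighborhood of $K$ bounded by $T_0$, and the meridian disk meets $K$ once. In both cases $S(k)$ is stabilized by Lemma \ref{finger}(1).

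Otherwise $S$ is strongly irreducible, and we position it as in Lemma \ref{pieces}(2). The curves $k_1,\dots,k_n$ of $S\cap T$ cut $T$ into annuli, each properly embedded in $V$ or $W$. One of these contains $K$, so $S(k)\cong S(k_j)$ for some $j$ by Lemma \ref{finger}(2). Applying Lemma \ref{finger}(3) to successive annuli gives
\[ S(k)\cong S(k_1)\cong\dots\cong S(k_n). \]
The boundary-parallel annuli of $P_1$ cut product regions off $U_1$. What remains is an unknotted solid torus $X$ that lies in one side of $S$ and contains an annulus of $P_1$ in its boundary. The core $k'$ of that annulus is parallel in $S$ to some $k_j$, so $S(k)\cong S(k')$. Shrink $X$ so that it meets $S$ only in this annulus. Lemma \ref{summand} now shows that $S(k')$ is stabilized.
\end{proof}

Theorem \ref{list}, Theorem \ref{cg}(1), and Lemma \ref{removable} together give the following.

\begin{corollary}\label{noweak}
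No irreducible bridge surface for $K$ is weakly reducible.
\end{corollary}

\section{Essentially cancelable surfaces}\label{cancel}

The fiber surface $R$ of $K$ is obtained from another fiber surface $R'$ by plumbing on a Hopf band \cite{stallings}; see also \cite{bd}. Thus $R$ is $R'$ together with a 1-handle. Its monodromy $\varphi$ is the composition of a map supported in $R'$ and a Dehn twist about a curve that runs once over the handle. We use product disks as in \cite[Section 5]{zupan}, choosing them in the Hopf band so that they are dual.

\begin{lemma}\label{ess}
An essentially cancelable bridge surface $S(K)$ is either stabilized or equivalent to $T(K)$.
\end{lemma}

\begin{proof}
The incompressible surface $F=S\setminus\eta(K)$ has two boundary circles and no closed component. It has no disk component, since $K$ is knotted. It is not a boundary-parallel annulus, since $K$ would then be a longitude of an unknotted solid torus. By Theorem \ref{list}, $F$ is isotopic to $A$ or to two fibers. In the first case, $S(K)$ is equivalent to $T(K)$.

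In the second case, view $S^3$ as an open book. We may take $V=R\X[0,1/2]$ and $W=R\X[1/2,1]$, where $(x,1)$ is identified with $(\varphi(x),0)$ and $\pd R\X[0,1]$ is collapsed to $K$. Let $\gamma$ and $\gamma'$ be disjoint cocores of the 1-handle. Then $\varphi(\gamma')$ crosses $\gamma$ exactly once, so the disks
\[ D=\gamma\X[0,1/2] \quad\text{and}\quad D'=\gamma'\X[1/2,1] \]
are dual. They meet $K$ in $\pd\gamma$ and $\pd\gamma'$. These two pairs of points do not alternate along $K$, because $\gamma$ and $\gamma'$ are parallel arcs in an orientable surface. By Lemma \ref{unlinked}, $S(K)$ is stabilized.
\end{proof}

\section{Conclusion}\label{conc}

We can now put the three classes together.

\begin{mtheorem}
Suppose the nontrivial torus knot $K$ is not 2-bridge. Up to equivalence, exactly one bridge surface for $K$ is irreducible and of positive genus, namely the $(1,1)$-surface $T(K)$.
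\end{mtheorem}

\begin{proof}
An irreducible bridge surface of positive genus is neither strongly irreducible (Corollary \ref{nostrong}) nor weakly reducible (Corollary \ref{noweak}). It is therefore essentially cancelable by Lemma \ref{three}, and equivalent to $T(K)$ by Lemma \ref{ess}.

It remains to see that $T(K)$ is irreducible. It is not perturbed, since with $b=1$ any two bridge disks on opposite sides share two points of $K$. If it were stabilized or meridionally stabilized, $K$ would have a $(0,1)$-surface or a $(0,2)$-surface, and so would be trivial or 2-bridge.
\end{proof}

The assumption that $K$ is not 2-bridge entered only in the last sentence. Zupan conjectures a similar classification for iterated torus knots \cite[Section 6]{zupan}. Lemma \ref{key} applies to a cabling torus as it stands, but the exteriors of those knots contain essential tori, so Theorem \ref{cg} does not apply to them.

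\end{document}
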